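\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,thm-restate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{question}{Question}
\newcommand{\R}{\mathbb{R}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Psep}{P_{\mathrm{sep}}}
\newcommand{\Qsep}{Q_{\mathrm{sep}}}
\newcommand{\Qsk}{Q_{\mathrm{sketch}}}
\newcommand{\Qlab}{Q_{\mathrm{label}}}
\title{Compact Linear Programs for Treewidth Deletion\\ and Subset Feedback Vertex Set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study two generalizations of the feedback vertex set problem (FVS). In $\eta$-Treewidth Deletion, the goal is to delete few vertices so that the remaining graph has treewidth at most $\eta$. FVS is the case $\eta=1$, and it has polynomial-sized LP relaxations with integrality gap at most $2$. For larger $\eta$, constant-factor approximations exist, but obtaining one from an LP relaxation of the problem is an open question. We settle it for unit costs: for every fixed $\eta$ we give a polynomial-sized formulation whose LP relaxation has integrality gap $O(\log(\eta+1))$.

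In Subset-FVS, only the cycles through given terminals have to be hit. We give a polynomial-sized LP and round it to a $3$-approximation for unit costs; the best published ratio is $8$. We also show that the Chekuri--Madan relaxation of Subset-FVS has integrality gap at least $18/7$. This answers in the negative the question of whether its gap is at most $2$.
\end{abstract}

\section{Introduction}
A \emph{feedback vertex set} of a graph $G=(V,E)$ is a set of vertices whose deletion leaves a forest. Chandrasekaran, Chekuri, Fiorini, Kulkarni, and Weltge \cite{CCFKW} gave polynomial-sized LP relaxations of the minimum cost feedback vertex set problem (FVS) with integrality gap at most $2$. Chandrasekaran, Chekuri, and Kulkarni \cite{CCK26} then proved an extreme point conjecture from that work and derived iterative rounding algorithms. They explain that this polyhedral study was intended as a step towards two more general problems. Those two problems are the subject of this paper.

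\paragraph{Treewidth Deletion.}
Fix an integer $\eta\ge1$. A set $X\subseteq V$ is a \emph{modulator} if $G-X$ has treewidth at most $\eta$, and $\eta$-Treewidth Deletion asks for a cheapest modulator. For unit costs, Fomin, Lokshtanov, Misra, and Saurabh \cite{FLMS12} gave a constant-factor approximation, and Gupta, Lee, Li, Manurangsi, and W{\l}odarczyk \cite{GLLMW19} achieved the ratio $O(\log(\eta+1))$. W{\l}odarczyk \cite{Wlo25} obtained a constant factor for general costs.

None of these algorithms is measured against an LP relaxation of the problem. The algorithm of \cite{GLLMW19} solves auxiliary LPs, but they change with its current solution. To our knowledge, the guarantees that come from LP relaxations grow with $|V|$; an example is the bicriteria $O(\log |V|\log\log |V|)$ bound of Bansal, Reichman, and Umboh \cite{BRU17}. The design of LP-based approximations is posed as an open problem in \cite{CCK26}. The strongest form of that problem is the counterpart of the main question of \cite{CCFKW}.

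\begin{question}\label{q:tw}
Does $\eta$-Treewidth Deletion have a polynomial-sized integer linear programming (ILP) formulation whose LP relaxation has integrality gap bounded by a function of $\eta$?
\end{question}

The FVS relaxations work because edge density characterizes forests. This breaks down for larger $\eta$. A cubic expander has far fewer edges than a graph of treewidth $\eta$ is allowed to have, and yet all its modulators have linear size.

\paragraph{Subset Feedback Vertex Set.}
In Subset-FVS, some vertices are designated as terminals, and the goal is a cheapest vertex set that meets every cycle containing a terminal. The best published ratio is $8$, due to Even, Naor, and Zosin \cite{ENZ00}, and we know of no better published ratio for unit costs. No ratio below $2$ is possible under the Unique Games Conjecture \cite{KR08}. Chekuri and Madan \cite{CM16} introduced a labeling relaxation with integrality gap at most $13$. Its gap for FVS is at most $2$ \cite{CCFKW}, and the following question is left open there.

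\begin{question}\label{q:cm}
Is the integrality gap of the Chekuri--Madan relaxation at most $2$ for Subset-FVS?
\end{question}

\subsection{Results}
\paragraph{Treewidth Deletion: a compact relaxation.}
Our main result answers Question~\ref{q:tw} affirmatively for unit costs.

\begin{restatable}{theorem}{thmTW}\label{thm:tw}
For every fixed $\eta\ge1$, there is a polynomial-sized ILP formulation of $\eta$-Treewidth Deletion with the following property. Given any feasible solution $x$ of its LP relaxation, a modulator of size $O(\log(\eta+1))\cdot\sum_{v\in V}x_v$ can be found in expected polynomial time. In particular, the integrality gap for unit costs is $O(\log(\eta+1))$.
\end{restatable}

The constant in the $O(\cdot)$ is absolute, and the degree of the polynomials depends on $\eta$. The bound holds for treewidth exactly $\eta$ and is not a bicriteria bound. It equals the ratio of \cite{GLLMW19}. What is new is that a single compact LP certifies it.

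The outer loop of our rounding is that of \cite{GLLMW19}: a modulator $S$ is improved by cutting the graph into parts that each contain few vertices of $S$. This requires a small fractional separator for each of the exponentially many possible sets $S$. Our LP stores separators only for sets of bounded size, and it ties together the separators of any two such sets that intersect. We show that these pairwise constraints allow a separator for an arbitrary $S$ to be assembled as a sum of stored ones. A second family of constraints bounds the gap on subgraphs of bounded treewidth.

\paragraph{Subset-FVS: an upper bound and a lower bound.}
We strengthen the Chekuri--Madan constraints by summing them over all labels. The resulting LP has a simple threshold rounding.

\begin{restatable}{theorem}{thmSFVS}\label{thm:sfvs}
Subset-FVS has a polynomial-sized ILP formulation whose LP relaxation has integrality gap at most $3$ for unit costs. Moreover, unit-cost Subset-FVS has a deterministic polynomial-time $3$-approximation.
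\end{restatable}

Here all vertices, including the terminals, can be deleted. The answer to Question~\ref{q:cm} is negative.

\begin{restatable}{theorem}{thmCM}\label{thm:cm}
The Chekuri--Madan relaxation has integrality gap at least $18/7$ for Subset-FVS, even if every deletable vertex has cost $1$.
\end{restatable}

\paragraph{What remains open.}
The formulations in Theorems~\ref{thm:tw} and~\ref{thm:sfvs} are valid for all costs, but we bound their gaps only for unit costs. We were not able to settle Question~\ref{q:tw} for general costs, or to obtain a $2$-approximation for Subset-FVS.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and recalls a cutting lemma. Section~\ref{sec:tw} proves Theorem~\ref{thm:tw}. Section~\ref{sec:sfvs} proves Theorems~\ref{thm:sfvs} and~\ref{thm:cm}.

\section{Preliminaries}\label{sec:prelim}
Graphs are simple and $n=|V|$. We write $x(U)=\sum_{v\in U}x_v$, and $\chi^U$ denotes the indicator vector of $U$. The minimum size of a modulator of a graph $H$ is $\opt(H)$; it does not increase under taking minors. For $\ell\in\R^V_{\ge0}$, the \emph{length} of a path is the sum of $\ell$ over its vertices, ends included. We let $\dist_\ell(u,v)$ be the minimum length of a $u$--$v$ path.

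The bag of a node $a$ of a tree decomposition is $\beta(a)$. In a rooted decomposition, the \emph{top node} of a vertex is the highest node whose bag contains it. We use two standard results. By the graph minor theorem \cite{RS04}, every minor-closed class has finitely many minor-minimal non-members. For fixed $\eta$, a minimum modulator of a graph of bounded treewidth can be computed in polynomial time \cite{Bod96,ALS91}.

The next proposition is the random partition of C\u{a}linescu, Karloff, and Rabani \cite{CKR05}, in the form used for vertex separators in \cite{Lee19,GLLMW19}. We prove the version that we need.

\begin{proposition}\label{prop:cut}
Let $\ell\in\R^V_{\ge0}$, $S\subseteq V$, $r>0$ and $M\ge1$. Suppose that every $v\in V$ has at most $M$ vertices $s\in S$ with $\dist_\ell(v,s)\le r$. Then in expected polynomial time we can find $Z\subseteq V$ with $|Z|\le\frac4r(2+\ln M)\,\ell(V)$ such that every component of $G-Z$ contains at most $M$ vertices of $S$.
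\end{proposition}
\begin{proof}
Put the at most $2\ell(V)/r$ vertices with $\ell_v>r/2$ into $Z$ and delete them. Choose $\theta\in(0,r/2)$ and an order of $S$ uniformly and independently. A vertex $s\in S$ \emph{reaches} $v$ if $\dist_\ell(s,v)-\ell_v\le\theta$, and it \emph{covers} $v$ if $\dist_\ell(s,v)\le\theta$. Assign each reached vertex to the first $s$ that reaches it, and put it into $Z$ if this $s$ does not cover it.

If $s$ covers a vertex, then $s$ reaches all its neighbors. Hence two adjacent vertices outside $Z$ are either both unassigned or assigned to the same $s$. Every vertex of $S$ reaches itself. So a component of $G-Z$ that meets $S$ is covered by a single $s$, and it contains at most $M$ vertices of $S$.

A vertex $v$ can only be reached by the at most $M$ vertices of $S$ within distance $r$. The $i$-th closest of them puts $v$ into $Z$ only if it precedes the $i-1$ closer ones and $\theta$ lies in a fixed interval of length $\ell_v$. Thus $\Pr[v\in Z]\le\frac{2\ell_v}{r}(1+\ln M)$, and the expected size of $Z$ is at most $\frac2r(2+\ln M)\ell(V)$. We repeat until $|Z|$ is at most twice this bound.
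\end{proof}

\section{Treewidth Deletion}\label{sec:tw}
We use the parameters
\[
\delta=\tfrac1{320},\quad J=128(\eta+1),\quad K=C(\eta+1)^3,\quad M=3JK^2,\quad \alpha=\tfrac8\delta(2+\ln M),\quad q=\eta+M+1 .
\]
Since $\alpha=O(\log C+\log(\eta+1))$, we can fix an absolute integer constant $C$ such that
\begin{equation}\label{eq:param}
K\ge J\qquad\text{and}\qquad \alpha J(\eta+2)\le K/4 .
\end{equation}
Then $\alpha=O(\log(\eta+1))$. Our relaxation is the intersection of the two polyhedra defined in Sections~\ref{sec:sep} and~\ref{sec:sketch}.

\subsection{The separator polyhedron}\label{sec:sep}
Let $\mathcal T=\{T\subseteq V: K\le|T|\le3K\}$. In addition to $x\in\R^V_{\ge0}$, every $T\in\mathcal T$ has variables $y^T\in\R^V_{\ge0}$, $p^T\in\R^T_{\ge0}$ and $d^T\in\R^{V\times V}_{\ge0}$. The polyhedron $\Psep(G)$ is defined by
\begin{align}
&y^T(V)\le\eta+1,\qquad p^T(T)\le|T|/8 &&\forall\,T\in\mathcal T,\label{c:mass}\\
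&d^T_{u,u}\le x_u+y^T_u,\qquad d^T_{u,v}\le d^T_{u,w}+x_v+y^T_v &&\forall\,T\in\mathcal T,\ u\in V,\ wv\in E,\label{c:dist}\\
&p^T_s+p^W_s+\frac8{|W|}\sum_{w\in W}d^T_{s,w}+\frac8{|T|}\sum_{t\in T}d^W_{s,t}\ge1 &&\forall\,T,W\in\mathcal T,\ s\in T\cap W.\label{c:pair}
\end{align}
Constraint \eqref{c:dist} is imposed for both orders of each edge, and it implies $d^T_{u,v}\le\dist_{x+y^T}(u,v)$. The description has size $n^{O(K)}$. We denote the projection of $\Psep(G)$ to the $x$ variables by $\Qsep(G)$.

Intuitively, $y^T$ is a bag lying above most of $T$, and $p^T$ marks the exceptions. Two bags above a common vertex are comparable in the tree, and the lower one splits both sets.

\begin{lemma}\label{lem:sepvalid}
If $X$ is a modulator, then $\chi^X\in\Qsep(G)$.
\end{lemma}
\begin{proof}
Take a rooted tree decomposition of $G-X$ of width at most $\eta$, and declare the root to be the top node of every vertex of $X$. A vertex is \emph{under} a node $a$ if its top node is $a$ or a descendant of $a$. For $T\in\mathcal T$, the nodes that have at least $7|T|/8$ vertices of $T$ under them form a path starting at the root. Let $a_T$ be the lowest of them. Set $x=\chi^X$, $y^T=\chi^{\beta(a_T)}$ and $d^T=\min\{1,\dist_{x+y^T}\}$. Set $p^T_s=0$ if $s$ is under $a_T$, and $p^T_s=1$ otherwise. Then \eqref{c:mass} and \eqref{c:dist} hold.

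For \eqref{c:pair}, we may assume that $p^T_s=p^W_s=0$. Then $a_T$ and $a_W$ are comparable, and by symmetry we may assume that $a_T$ is $a_W$ or a descendant of it. If $a_T$ is the top node of $s$, then $s\in X\cup\beta(a_T)$, so $d^T_{s,w}=1$ for all $w$.

Otherwise $s\notin X$, and $s$ is under a child $b$ of $a_T$. Since $b$ is strictly below $a_W$, more than $|W|/8$ vertices $w\in W$ are not under $b$. Every path from $s$ to such a $w$ meets $X\cup\beta(a_T)$, so $d^T_{s,w}=1$. In both cases the third term of \eqref{c:pair} is at least $1$.
\end{proof}

Our next goal is to build a separator for an arbitrary set $S$. We first divide the crowded part of $S$ into groups that are connected by short, nearly disjoint trees.

\begin{lemma}\label{lem:groups}
Let $H$ be a graph with vertex lengths $x\ge0$, and let $S\subseteq V(H)$. In polynomial time we can find disjoint \emph{groups} $T_1,\dots,T_m\subseteq S$, trees $Q_i\subseteq H$ containing $T_i$, and \emph{roots} $r_i\in V(Q_i)$ such that
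\begin{enumerate}
\item $K\le|T_i|\le3K$, and every path in $Q_i$ has length at most $4\delta$;
\item the sets $V(Q_i)\setminus\{r_i\}$ are pairwise disjoint;
\item every $s\in S$ that has at least $K$ vertices of $S$ within distance $\delta$ belongs to a group.
\end{enumerate}
\end{lemma}
\begin{proof}
Call a ball $\{u:\dist_x(v,u)\le\delta\}$ \emph{heavy} if it contains at least $K$ vertices of $S$. Choose a maximal family of pairwise disjoint heavy balls, and let $B$ be their union. Span each chosen ball by a shortest-path tree from its center. Extend these trees by a shortest-path forest rooted at $B$ to all vertices that have a path of length at most $\delta$ to $B$.

We obtain vertex-disjoint trees, each with at least $K$ vertices of $S$. Every vertex of a tree is joined to the center by a tree path of length at most $2\delta$. If the ball around $s$ is heavy, then it meets $B$ by maximality, so $s$ lies in one of the trees.

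Root each tree at its center, and repeat the following while it contains more than $3K$ vertices of $S$. Take a lowest vertex $r$ with at least $K$ vertices of $S$ among its proper descendants. Each child subtree of $r$ contains at most $K$ vertices of $S$. So some of these subtrees together contain between $K$ and $2K$ of them. Make those vertices a group, whose root is $r$ and whose tree consists of $r$ and the chosen subtrees. Remove the chosen subtrees, but keep $r$.

At the end the tree contains between $K$ and $3K$ vertices of $S$. They form the last group, with the remaining tree and with the center as root.
\end{proof}

Many groups may share a root. We handle this by deleting the roots and regrouping $J$ times. A separator of total weight $\eta+1$ cannot contain the roots of all rounds.

\begin{lemma}\label{lem:spread}
Given a point of $\Psep(G)$ and a set $S\subseteq V$, we can compute in polynomial time a vector $y\in\R^V_{\ge0}$ and a set $S_0\subseteq S$ with
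\[
y(V)\le J(\eta+2)|S|/K\qquad\text{and}\qquad|S_0|\le|S|/4,
\]
such that every $v\in V$ has fewer than $M$ vertices $s\in S\setminus S_0$ with $\dist_{x+y}(v,s)\le\delta/2$.
\end{lemma}
\begin{proof}
For $j=1,\dots,J$, apply Lemma~\ref{lem:groups} to $G_j=G-(R_1\cup\dots\cup R_{j-1})$ with lengths $x$ and the set $S\cap V(G_j)$. Let $\mathcal G_j$ be the family of groups obtained, and let $R_j$ be the set of their roots. If $s$ lies in a group of round $j$, we write $T_j(s)$, $Q_j(s)$ and $r_j(s)$ for this group, its tree and its root. Put $R=\bigcup_jR_j$ and
\[
y=\chi^R+\sum_{j=1}^J\sum_{T\in\mathcal G_j}y^T .
\]
Each round has at most $|S|/K$ groups, so \eqref{c:mass} gives the bound on $y(V)$.

For $s\in S$, let $\pi(s)$ be the sum of $p^{T_j(s)}_s$ over the rounds in which $s$ lies in a group. By \eqref{c:mass}, $\sum_{s\in S}\pi(s)\le J|S|/8$. Hence $S_0=\{s\in S:\pi(s)>J/2\}$ has at most $|S|/4$ elements.

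Suppose that a set $W_0\subseteq S\setminus S_0$ of $M$ vertices lies within $(x+y)$-distance $\delta/2$ of some vertex. Any two vertices of $W_0$ are then joined by a path of $(x+y)$-length at most $\delta<1$. Such a path avoids $R$, so it lies in every $G_j$. By Lemma~\ref{lem:groups}(3), every vertex of $W_0$ lies in a group in every round.

The groups containing a given vertex have at most $3JK$ members in total, and $M=3JK^2$. So we can greedily choose $W\subseteq W_0$ with $|W|=K$ such that no two vertices of $W$ share a group in any round.

We apply \eqref{c:pair} to $T=T_j(s)$, $W$ and $s$, and average over all pairs $(s,j)\in W\times\{1,\dots,J\}$. The four terms are bounded as follows.
\begin{itemize}
\item The first term has average at most $1/2$, because $W\cap S_0=\emptyset$.
\item The second term has average at most $1/8$, by \eqref{c:mass}.
\item The third term is at most $8\delta$. Indeed $y^T\le y$, so $d^T_{s,w}\le\dist_{x+y}(s,w)\le\delta$ for all $w\in W$.
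\item The fourth term is at most $32\delta+8\,y^W(V(Q_j(s)))$. This follows by using the path in $Q_j(s)$ from $s$ to each $t\in T$.
\end{itemize}
For fixed $j$, the sets $V(Q_j(s))\setminus\{r_j(s)\}$ with $s\in W$ are pairwise disjoint. For fixed $s$, the roots $r_1(s),\dots,r_J(s)$ are distinct. Since $y^W(V)\le\eta+1$, the average of $y^W(V(Q_j(s)))$ is at most $\frac{\eta+1}K+\frac{\eta+1}J\le\frac1{64}$. Altogether,
\[
1\le\frac12+\frac18+40\delta+\frac8{64}=\frac78,
\]
a contradiction.
\end{proof}

\subsection{The sketch polyhedron}\label{sec:sketch}
The separator constraints will reduce the treewidth to $q-1$. We now give constraints that pay for going from $q-1$ down to $\eta$.

\begin{proposition}\label{prop:obs}
There is a constant $L=L(\eta)$ such that the following holds for $1\le j\le q$. Every graph $H$ with $\opt(H)\ge j$ has a subgraph $H'$ with $\opt(H')\ge j$ that is a subdivision of a simple graph on at most $L$ vertices.
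\end{proposition}
\begin{proof}
By \cite{RS04}, there is a constant $h=h(\eta)$ such that $H$ has a minor with at most $h$ vertices and $\opt\ge j$. Let $H'$ be a minimal subgraph of $H$ that models this minor. It consists of disjoint trees and one connecting edge for each edge of the minor. Mark a vertex of each tree, the ends of the connecting edges, and the vertices of degree at least $3$ in the trees. There are at most $L=3h^2$ marks, and $H'$ is a subdivision of a simple graph on the marked vertices.
\end{proof}

Let $W\subseteq V$ with $1\le|W|\le L$. A \emph{sketch} $\sigma$ for $W$ is a tree with at most $2L^2$ nodes, together with bags $\beta(a)\subseteq V$ of size at most $\eta+1$. We require that for each $w\in W$, the nodes whose bags contain $w$ form a subtree $\tau(w)$, possibly empty. If $\tau(u)$ and $\tau(v)$ are nonempty and disjoint, the \emph{link} of $u$ and $v$ is the shortest tree path between them, including both end nodes.

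Let $P(\sigma)$ be the set of vectors $\xi\in\R^V_{\ge0}$ that satisfy the following constraints.
\begin{enumerate}
\item[(S1)] $\xi_w\ge1$ for every $w\in W$ with $\tau(w)=\emptyset$.
\item[(S2)] Let $a$ be a node on the link of some $u,v\in W$, and let $I$ be the set of internal vertices of a $u$--$v$ path in $G$. If $I\cap\beta(a)=\emptyset$, then $\xi(I)\ge1$.
\end{enumerate}
We define
\[
\Qsk(G)=\bigcap_{W}\ \mathrm{conv}\Big(\bigcup_{\sigma\text{ a sketch for }W}P(\sigma)\Big).
\]
For fixed $u$, $v$ and $a$, (S2) is a lower bound on a shortest-path distance, so it has a compact extended formulation using vertex potentials. Every nonempty $P(\sigma)$ has recession cone $\R^V_{\ge0}$, and there are $n^{O(\eta L^2)}$ pairs $(W,\sigma)$. By Balas's theorem on unions of polyhedra \cite{Bal98}, $\Qsk(G)$ has a polynomial-sized extended formulation.

\begin{lemma}\label{lem:skvalid}
If $X$ is a modulator, then $\chi^X\in\Qsk(G)$.
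\end{lemma}
\begin{proof}
Fix $W$ and a tree decomposition of $G-X$ of width at most $\eta$. Mark a node containing $w$ for each $w\in W\setminus X$. For each pair $u,v\in W\setminus X$, mark a node containing both if there is one, and otherwise mark the two ends of their link. This gives at most $L^2$ marks; if there are none, mark an arbitrary node. Take the minimal subtree spanning the marks, and suppress its unmarked nodes of degree $2$. With the original bags, this is a sketch $\sigma$.

Constraint (S1) holds for $\chi^X$, since $\tau(w)=\emptyset$ only if $w\in X$. By the choice of marks, a node $a$ on a link of $\sigma$ also lies on the link of the same pair $u,v$ in the original decomposition. Let $b$ be a neighbor of $a$ on that original link. The set $\beta(a)\cap\beta(b)$ contains neither $u$ nor $v$, and it separates them in $G-X$. So every $u$--$v$ path in $G$ has an internal vertex in $\beta(a)\cup X$. This is (S2).
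\end{proof}

\begin{lemma}\label{lem:local}
If $x\in\Qsk(G)$ and $U\subseteq V$, then $x(U)\ge\min\{\opt(G[U]),q\}$.
\end{lemma}
\begin{proof}
Let $H'$ be a subgraph of $G$ that is a subdivision of a simple graph $H_0$ on a set $W$ of at most $L$ vertices. By Proposition~\ref{prop:obs} and convexity, it suffices to show that $\xi(V(H'))\ge\opt(H')$ for every sketch $\sigma$ for $W$ and every $\xi\in P(\sigma)$.

For an edge $e$ of $H_0$, let $I_e$ be the set of internal vertices of the corresponding path of $H'$. These sets are disjoint from each other and from $W$. Let $D$ consist of all $w\in W$ with $\tau(w)=\emptyset$, and of one vertex from each $I_e$ with $\xi(I_e)\ge1$. By (S1), $|D|\le\xi(V(H'))$.

Obtain $H_1$ from $H_0$ by deleting those vertices $w$ and those edges $e$. The graph $H'-D$ is a subdivision of $H_1$ together with pendant and isolated paths. As $\eta\ge1$, it is enough to show that $H_1$ has treewidth at most $\eta$.

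Subdivide each edge $e=uv$ of $H_1$ with $\tau(u)\cap\tau(v)=\emptyset$ by a new vertex $m_e$. Place each $w\in V(H_1)$ at the nodes of $\tau(w)$, and place $m_e$ at the nodes of the link of $u$ and $v$. This is a tree decomposition of a subdivision of $H_1$. If $m_e$ is placed at a node $a$, then $I_e$ meets $\beta(a)$, by (S2) and $\xi(I_e)<1$. Hence the vertices placed at $a$ inject into $\beta(a)$, and the width is at most $\eta$.
\end{proof}

\begin{lemma}\label{lem:bddtw}
If $x\in\Qsk(G)$ and $G[U]$ has treewidth at most $q-1$, then $\opt(G[U])\le3x(U)$.
\end{lemma}
\begin{proof}
We use induction on $|U|$. If $\opt(G[U])\le q$, then Lemma~\ref{lem:local} applies. Otherwise, take a rooted tree decomposition of $G[U]$ with bags of size at most $q$ in which every node has at most two children. Let $U_a$ be the set of vertices whose top node is $a$ or a descendant of $a$. Choose a lowest node $a$ with $\opt(G[U_a])\ge q$. By Lemma~\ref{lem:local}, $x(U_a)\ge q$.

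Delete $\beta(a)$, and delete a minimum modulator of $G[U_b]$ for each child $b$ of $a$. This removes at most $3q\le3x(U_a)$ vertices. The sets $U_b$ and the set $U'=U\setminus(U_a\cup\beta(a))$ partition $U\setminus\beta(a)$, and there are no edges between them. Applying the induction hypothesis to $U'$ completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tw}}
\thmTW*
\begin{proof}
The formulation is
\[
\min\Big\{\sum\nolimits_{v\in V}c_vx_v:\ x\in\Qsep(G)\cap\Qsk(G)\cap\{0,1\}^V\Big\}.
\]
By Lemmas~\ref{lem:sepvalid} and~\ref{lem:skvalid}, every modulator is feasible. Conversely, let $x$ be an integral solution. Lemma~\ref{lem:local} applied to $U=\{v:x_v=0\}$ shows that the support of $x$ is a modulator.

Now let $x$ be a feasible solution of the LP relaxation, and let $S$ be any modulator. Compute $y$ and $S_0$ by Lemma~\ref{lem:spread}. Apply Proposition~\ref{prop:cut} with lengths $x+y$, the set $S\setminus S_0$ and $r=\delta/2$. By \eqref{eq:param}, the resulting set $Z$ satisfies
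\[
|Z|\le\alpha\,(x(V)+y(V))\le\alpha\,x(V)+|S|/4 .
\]
Every component of $G'=G-(Z\cup S_0)$ contains at most $M$ vertices of $S$. Since $S$ is a modulator, $G'$ has treewidth at most $\eta+M=q-1$. We can therefore compute a minimum modulator $D$ of $G'$, and $|D|\le3x(V)$ by Lemma~\ref{lem:bddtw}. The set $Z\cup S_0\cup D$ is a modulator of $G$ of size at most
\[
(\alpha+3)\,x(V)+|S|/2 .
\]
This is less than $|S|$ whenever $|S|>2(\alpha+3)x(V)$. Starting from $S=V$, at most $n$ repetitions yield a modulator of size at most $2(\alpha+3)x(V)=O(\log(\eta+1))\cdot x(V)$.
\end{proof}

\section{Subset Feedback Vertex Set}\label{sec:sfvs}
Let $F$ be the set of edges incident to a terminal; we call them \emph{special}. A cycle contains a terminal if and only if it contains a special edge.

\subsection{A labeling formulation with integrality gap at most 3 for unit costs}
The \emph{labels} are the pairs $(e,u)$, where $e\in F$ and $u$ is an end of $e$. In addition to $x\in\R^V_{\ge0}$, we have a variable $z^r_{v,a}\ge0$ for all $r,v\in V$ and every label $a$. For each $r\in V$ we impose
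\begin{align}
&x_v+\sum\nolimits_az^r_{v,a}\le1\quad\text{and}\quad\sum\nolimits_az^r_{r,a}=0&&\forall\,v\in V,\label{l:cap}\\
&x_u+x_v+z^r_{u,(e,u)}+z^r_{v,(e,v)}\ge1&&\forall\,e=uv\in F,\label{l:edge}\\
&\sum\nolimits_a\max\{z^r_{u,a}-z^r_{v,a},\,0\}\le x_v&&\forall\,(u,v)\text{ with }uv\in E\setminus F.\label{l:lip}
\end{align}
One auxiliary variable per summand makes \eqref{l:lip} linear. Let $\Qlab(G)$ be the projection to the $x$ variables.

The labels go back to Chekuri and Madan \cite{CM16}, who bound each summand of \eqref{l:lip} separately. Summing over labels follows the simplex relaxation of multiway cut \cite{CKR00}. The use of one copy of the variables per root follows an orientation formulation in \cite{CCFKW}.

\begin{lemma}\label{lem:labvalid}
If $U$ is a subset feedback vertex set, then $\chi^U\in\Qlab(G)$.
\end{lemma}
\begin{proof}
Contract each component of $G-U-F$. The special edges of $G-U$ then form a forest. Given $r$, root the trees of this forest so that the component of $r$ is a root if $r\notin U$. For a non-root component $B$, let $e$ be the edge to its parent and let $u$ be the end of $e$ in $B$. Set $z^r_{v,(e,u)}=1$ for all $v\in B$, and set all other $z^r$ variables to $0$.

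Constraints \eqref{l:cap} and \eqref{l:edge} are immediate. The left side of \eqref{l:lip} is at most $1$, and it is $0$ unless $v\in U$.
\end{proof}

For a connected graph $H$, let $\nu(H)=|E(H)|-|V(H)|+1$, and let $\deg_H(v)$ be the degree of $v$ in $H$.

\begin{lemma}\label{lem:density}
Let $x\in\Qlab(G)$, let $H$ be a connected subgraph of $G$ whose non-special edges form a forest, and let $r\in V(H)$. Then
\[
\nu(H)\le x_r+\sum_{v\in V(H)}(\deg_H(v)-1)x_v .
\]
\end{lemma}
\begin{proof}
Write $z=z^r$. Suppose that $H$ has $f$ special edges and that $H-F$ consists of $k$ trees, so that $\nu(H)=f-k+1$. Consider one of these trees $Q$. Root it at a vertex $r_Q$, with $r_Q=r$ if $r\in V(Q)$. For $u\in V(Q)$, let $A_u$ be the set of labels $(e,w)$ such that $e\in E(H)$ and $w$ is $u$ or a descendant of $u$.

If $v$ is the parent of $u$, then \eqref{l:lip} gives $\sum_{a\in A_u}(z_{u,a}-z_{v,a})\le x_v$. Summing over the edges of $Q$ telescopes to
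\[
\sum_{(e,w)\in A_{r_Q}}z_{w,(e,w)}\le\sum_az_{r_Q,a}+x_{r_Q}+\sum_{v\in V(Q)}(\deg_Q(v)-1)x_v .
\]
By \eqref{l:cap}, the first two terms on the right add up to at most $1$, and they add up to $x_r$ if $r_Q=r$. Sum \eqref{l:edge} over the special edges of $H$ and use this bound for each tree. We obtain $f\le k-1+x_r+\sum_v(\deg_H(v)-1)x_v$.
\end{proof}

\thmSFVS*
\begin{proof}
Lemma~\ref{lem:labvalid} shows that every solution is feasible. Applying Lemma~\ref{lem:density} to a cycle with a special edge shows that every integral point of $\Qlab(G)$ is a solution.

Let $x$ minimize $x(V)$ over $\Qlab(G)$. Put $U_1=\{v:x_v\ge1/3\}$ and $G'=G-U_1$. Take a maximal spanning forest of $G'-F$, and extend it by special edges to a maximal spanning forest $B$ of $G'$. Let $D$ be the set of special edges of $G'$ outside $B$, and let $U_2$ contain one end of each edge of $D$.

The ends of each non-special edge of $G'$ are joined by non-special edges of $B$. So every special edge of $G'-D$ is a bridge of that graph, and $U_1\cup U_2$ is a solution.

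To bound $|D|$, repeatedly delete vertices of degree at most $1$ from $B+D$. The remaining components $H$ are vertex-disjoint, have minimum degree at least $2$, and satisfy $\sum_H\nu(H)=|D|$. For each of them, $\sum_{v}(\deg_H(v)-2)=2\nu(H)-2$. Since $x<1/3$ on $V(H)$, Lemma~\ref{lem:density} gives
\[
\nu(H)\le\tfrac13+x(V(H))+\tfrac13\sum_{v\in V(H)}(\deg_H(v)-2)\le x(V(H))+\tfrac23\nu(H).
\]
Thus $\nu(H)\le3x(V(H))$, and $|U_1\cup U_2|\le3x(U_1)+3x(V\setminus U_1)=3x(V)$.
\end{proof}

\subsection{A lower bound for the Chekuri--Madan relaxation}
We recall the relaxation in the slightly strengthened form of \cite{CCFKW}. A lower bound for this form also holds for the original one.

The graph is connected and has a vertex $r$ of degree one. Each terminal $s_i$, for $1\le i\le k$, has exactly two neighbors $a_i$ and $b_i$, called pivots. No two terminals are adjacent or share a neighbor, and no cycle contains exactly one terminal. The terminals, the pivots and $r$ cannot be deleted, and they have $x=0$. A non-terminal $u$ may use the label $k+1$, and it may use each label $i$ such that $s_i$ can be reached from $u$ without passing another terminal. The variables are nonnegative, $z_{r,k+1}=1$, and
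\begin{align}
&x_u+\sum\nolimits_iz_{u,i}=1&&\text{for every non-terminal }u,\label{cm1}\\
&z_{a_i,i}+z_{b_i,i}=1&&\text{for }1\le i\le k,\label{cm2}\\
&x_u+z_{u,i}\ge z_{v,i}&&\text{for all adjacent non-terminals }u,v\text{ and all }i,\label{cm3}\\
&x(V(C))\ge1&&\text{for every cycle }C\text{ containing a terminal}.\label{cm4}
\end{align}

\thmCM*
\begin{proof}
We start from the generalized Petersen graph $P$, the known extremal example for independent sets in triangle-free cubic graphs \cite{Sta79}. It has vertices $u_i,v_i$ and edges $u_iu_{i+1}$, $v_iv_{i+2}$, $u_iv_i$ for $i\in\mathbb Z_7$. It is cubic and triangle-free.

An independent set of size $6$ would contain three vertices of each of the two $7$-cycles. Up to rotation, these would be $u_0,u_2,u_4$ and $v_j,v_{j+1},v_{j+4}$ for some $j$. But $\{1,3,5,6\}$ contains no set of the form $\{j,j+1,j+4\}$. So every vertex cover of $P$ has at least $9$ vertices.

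\emph{The instance.} Take $N$ disjoint copies of $P$, and call their $14N$ vertices and $21N$ edges \emph{original}. For each vertex of $P$, join its $N$ copies into a clique, which we call a \emph{fiber}. Replace the $i$-th original edge $uv$ by a path $u,a_i,s_i,b_i,v$, where $s_i$ is a terminal. Add a vertex $w$ adjacent to one original vertex, and a vertex $r$ adjacent to $w$. The original vertices and $w$ have cost $1$, and no other vertex can be deleted. A cycle through a terminal must change fibers at least twice, so the instance has the required form.

\emph{Integral solutions.} Let $U$ be a solution. The undeleted vertices of each fiber are connected by fiber edges. Hence the original edges with both ends outside $U$ form a forest on the $14$ fibers, and there are at most $13$ of them. Adding one end of each to $U$ covers all $N$ copies of $P$. Thus $|U|\ge9N-13$.

\emph{A fractional solution.} For each original vertex $u$, set $x_u=1/4$, and set $z_{u,i}=1/4$ for the three original edges $i$ at $u$. Let $a$ be the pivot next to $u$ on edge $i$. Set $z_{a,i}=1/2$, and set $z_{a,j}=1/4$ for the other two edges $j$ at $u$. Set $x_w=1$ and $z_{r,k+1}=1$, and set all other variables to $0$.

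Constraints \eqref{cm1} and \eqref{cm2} are immediate. Constraint \eqref{cm3} holds on fiber edges because $z_{v,i}\le1/4=x_u$. It holds between $u$ and its pivot $a$ because $z_{u,j}\le z_{a,j}\le z_{u,j}+1/4$ for all $j$. It holds on the two edges at $w$ because $x_w=1$ and $w$ carries no label.

For \eqref{cm4}, note that before subdivision no triangle contains an original edge. Indeed, $P$ is triangle-free, and the ends of an original edge lie in different fibers of the same copy. So every cycle through a terminal contains at least four original vertices.

The fractional solution costs $7N/2+1$. The ratio $(9N-13)/(7N/2+1)$ tends to $18/7$ as $N\to\infty$.
\end{proof}

\end{document}
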